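# On the conjugacy of symplectic transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Springer's classification of the conjugacy classes of the symplectic group over an arbitrary field of characteristic different from 2.

## Introduction

Two elements of the general linear group $\mathrm{GL}_n(K)$ are conjugate exactly when they have the same elementary divisors. In the symplectic group $\mathrm{Sp}_n(K)$ more invariants are needed. T. A. Springer [6] showed in 1951 that, in characteristic different from 2, these are equivalence classes of certain Hermitian and quadratic forms, and he determined which systems of invariants occur. We prove this theorem, which is stated in section 5. The field $K$ need not be perfect.

Springer passes to Hermitian forms over the rings $K[X]/(q^m)$ and compares them by a double induction, which has to be adapted for $q=X\pm1$. J. Milnor [3] splits the space orthogonally into homogeneous parts and treats three kinds of irreducible polynomials separately; see [8, §3] for the realization of his invariants. G. E. Wall [7] reduces the ring of commuting endomorphisms modulo its radical. Quebbemann, Scharlau and Schulte [4] and Sergeichuk [5] use Krull–Schmidt theorems for forms.

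The proof below compares two transformations without splitting either space orthogonally. We lift the given equivalences of the invariants to an *arbitrary* intertwining map $g$. The failure of $g$ to preserve the forms is then automatically nilpotent, and one polynomial identity removes it (section 3). This treats all irreducible polynomials and all exponents at once. No form is diagonalized, no indecomposable objects are classified, and no theory of forms over rings or of endomorphism rings is needed. For existence we lift a Gram matrix, again arbitrarily, and take the alternating part (section 4).

What we contribute is this route; the tools are known. The quotient spaces of section 1 occur in [6]. Section 2 is the usual construction of the invariants, as recalled in [2, §§1.3–1.4]. Removing a nilpotent error is the idea behind reduction modulo the radical in [7] and [4], and behind the square roots in [5, §1]. These are the closest earlier arguments, and averaging is also used in [5]. The particular iteration we use is a classical one for orthogonalizing a matrix [1].

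We assume only the Chinese remainder theorem and elementary linear algebra. The latter includes the fact that non-degenerate alternating forms are classified by their dimension, which is even.

## 1. The layers of a linear transformation.

Let $A=K[X,X^{-1}]$, a principal ideal domain. A *module* will be an $A$-module $E$ of finite dimension over $K$, that is, a vector space with an invertible transformation $X$. We write $E[a]$ for the kernel of $a\in A$ on $E$. For a prime $\pi$ of $A$ and $j\ge1$ put

$$V_{\pi,j}=E[\pi^j]\big/\bigl(E[\pi^{j-1}]+\pi E[\pi^{j+1}]\bigr).$$

This is a vector space over the field $A/(\pi)$, and it depends on $\pi$ only through the ideal $(\pi)$. We call these spaces the *layers* of $E$. Homomorphisms induce maps of layers, and the layers of a direct sum are the direct sums of the layers. The only nonzero layer of $A/(\pi^j)$ is $V_{\pi,j}=A/(\pi)$.

We need the theory of canonical forms in the following shape.

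> *I) One has $\dim_K E=\sum_{(\pi),j}j\dim_K V_{\pi,j}$.*
>
> *II) Every family of $A$-linear maps from the layers of $E$ to the corresponding layers of a module $E'$ is induced by a homomorphism $E\to E'$.*
>
> *III) An endomorphism $d$ of $E$ which induces zero on every layer is nilpotent.*

By the Chinese remainder theorem, $E$ is the direct sum of its primary components, and these are stable under all endomorphisms. So we may suppose that $\pi^mE=0$. Write $E_j=E[\pi^j]$ and $c_j=\dim_K E_j/E_{j-1}$.

Multiplication by $\pi$ embeds $E_{j+1}/E_j$ in $E_j/E_{j-1}$, with cokernel $V_{\pi,j}$. The sum in I) is therefore $\sum j(c_j-c_{j+1})=\sum c_j=\dim_KE$.

For II), choose elements $e_{j,1},\dots,e_{j,b_j}$ of $E_j$ representing a basis of $V_{\pi,j}$ over $A/(\pi)$. Let $F$ be the submodule generated by all the $e_{j,r}$. Then $E_j\subset F+E_{j-1}+\pi E$ for every $j$. Hence $E=F+\pi E$, and so $E=F+\pi^mE=F$. The resulting surjection $\bigoplus_j(A/(\pi^j))^{b_j}\to E$ is bijective by I). We can thus define a homomorphism by sending each $e_{j,r}$ to any element of $E'[\pi^j]$, and we take one that represents the prescribed image.

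In III) we have $dE_j\subset E_{j-1}+\pi E$ for every $j$. Hence $d^mE\subset\pi E$ and $d^{m^2}=0$.

## 2. The invariants of a symplectic transformation.

From now on $\operatorname{char}K\ne2$. Let $a\mapsto\bar a$ be the $K$-linear involution of the ring $A$ with $\bar X=X^{-1}$. A *symplectic module* is a module $E$ with a non-degenerate alternating $K$-bilinear form preserved by $X$, so that

$$(ax,y)=(x,\bar ay)\qquad(a\in A).$$

All non-degenerate alternating forms of dimension $n$ are equivalent. The conjugacy classes of $\mathrm{Sp}_n(K)$ therefore correspond to the isomorphism classes of symplectic modules of dimension $n$.

For $x\in E[\pi^j]$ and $y\in E[\bar\pi^j]$ put

$$[x,y]=(\pi^{j-1}x,y).\tag{1}$$

> *Formula (1) defines a non-degenerate pairing $V_{\pi,j}\times V_{\bar\pi,j}\to K$, with $[ax,y]=[x,\bar ay]$.*

Indeed, $\pi^jE$ and $E[\bar\pi^j]$ are each other's orthogonal spaces. So $[x,y]$ vanishes for all $y$ exactly when $\pi^{j-1}x=\pi^jz$ for some $z$. Such a $z$ lies in $E[\pi^{j+1}]$, and the condition says that $x\in E[\pi^{j-1}]+\pi E[\pi^{j+1}]$. The same argument applies to $y$, since $[x,y]=-(\bar\pi^{j-1}y,x)$.

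The last equality also shows that the pairing for $\bar\pi$ is minus the transpose of the one for $\pi$. Multiplying $\pi$ by a unit $\varepsilon$ replaces $[x,y]$ by $[\varepsilon^{j-1}x,y]$, which does not affect whether given $A$-linear maps preserve the pairing.

Each ideal $(\pi)$ is generated by a unique monic irreducible polynomial $q\ne X$, and $(\bar\pi)$ is then generated by $q^*=q(0)^{-1}X^{\deg q}q(X^{-1})$. Suppose that $q=q^*$. Then the field $L=A/(q)=K[X]/(q)$ inherits the involution. To express (1) as a form over $L$, we fix a generator $\pi$ of $(q)$, a sign $\delta$ and a nonzero $K$-linear map $l:L\to K$ such that

$$\bar\pi\equiv\delta\pi\pmod{\pi^2},\qquad l(\bar a)=-\delta\, l(a).\tag{2}$$

* If $\deg q=1$, then $q=X\pm1$ and $L=K$. Take $\pi=q$, $\delta=-1$ and $l=\mathrm{id}$.
* If $\deg q=h\ge2$, then $q(\pm1)\neq0$. Evaluating $q=q^*$ at $1$ and $-1$ shows that $q(0)=1$ and that $h$ is even. Take $\pi=X^{-h/2}q=\bar\pi$ and $\delta=1$. Put $l(a)=l_0(a-\bar a)$, where $l_0$ is any $K$-linear form on $L$ that does not vanish on the nonzero element $X-X^{-1}$.

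Every $K$-linear form on $L$ is $a\mapsto l(ac)$ for a unique $c\in L$. So for $x,y\in V_{\pi,j}$ we can define $f(x,y)\in L$ by

$$l\bigl(af(x,y)\bigr)=[ax,y]\qquad(a\in L).\tag{3}$$

The form $f=f_{q,j}$ is $L$-linear in $x$ and non-degenerate. An $L$-linear map preserves it if and only if it preserves (1). By (2) we have $\bar\pi^{j-1}\equiv\delta^{j-1}\pi^{j-1}\pmod{\pi^j}$, so that $[y,x]=-\delta^{j-1}[x,y]$. Consequently

$$l\bigl(af(y,x)\bigr)=-\delta^{j-1}[\bar ax,y]=-\delta^{j-1}l\bigl(\bar af(x,y)\bigr)=\delta^j\,l\bigl(a\overline{f(x,y)}\bigr),$$

that is,

$$f(y,x)=\delta^j\,\overline{f(x,y)}.\tag{4}$$

Thus $f_{q,j}$ is Hermitian if $\deg q\ge2$. For $q=X\pm1$ it is symmetric when $j$ is even and alternating when $j$ is odd.

By the *invariants* of $E$ we mean the dimensions of its layers and the equivalence classes of the forms $f_{q,j}$. Isomorphic symplectic modules have the same invariants.

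## 3. Transformations with the same invariants are conjugate.

> *Let $E$ and $E'$ be symplectic modules. Every family of $A$-linear bijections between their corresponding layers which preserves the pairings (1) is induced by an isomorphism of symplectic modules.*

By II) the family is induced by some homomorphism $g:E\to E'$. As the form on $E$ is non-degenerate, there is a unique $K$-linear map $d:E\to E$, the *defect* of $g$, such that

$$(gx,gy)-(x,y)=(dx,y).$$

The left side is alternating and preserved by $X$. Hence $d$ commutes with $X$, and $(dx,y)=-(dy,x)=(x,dy)$.

For $x\in E[\pi^j]$ and $y\in E[\bar\pi^j]$ the hypothesis gives

$$[dx,y]=[gx,gy]-[x,y]=0.$$

The pairings are non-degenerate, so $d$ induces zero on every layer. By III), it is nilpotent.

Now replace $g$ by $g(1-\tfrac12d)$. The maps induced on the layers do not change. Since $d$ is self-adjoint, the new defect is

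$$(1+d)(1-\tfrac12d)^2-1=\tfrac14d^2(d-3).$$

After $k$ such replacements the defect is $d^{2^k}$ times a polynomial in $d$, so it is zero for large $k$. The map $g$ then preserves the forms. It is therefore injective, and it is bijective by I). This proves the assertion.

Suppose now that $E$ and $E'$ have the same invariants. For $q=q^*$, choose equivalences between the forms $f_{q,j}$ of $E$ and those of $E'$. For each pair $\{p,p^*\}$ with $p\ne p^*$, choose any $A$-linear bijections $V_{p,j}\to V'_{p,j}$, and use on $V_{\bar p,j}$ their inverse transposes with respect to (1). These are $A$-linear because $[ax,y]=[x,\bar ay]$. The family so obtained preserves all the pairings. We conclude:

> *Symplectic modules with the same invariants are isomorphic.*

## 4. Construction of transformations with given invariants.

Layers and their forms are additive for orthogonal sums. It is thus enough to realize one pair of layers, or one form, with all other layers zero.

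First let $p\ne p^*$, and put $M=(A/(p^j))^b$. Make the $K$-dual $M^\vee$ a module by $(a\varphi)(x)=\varphi(\bar ax)$. Then $M\oplus M^\vee$ is a symplectic module for the form

$$(x+\varphi,\ y+\psi)=\psi(x)-\varphi(y).$$

Since $\bar p^j$ kills $M^\vee$, the layers at $p$ are those of $M$. The layers at $\bar p$ are dual to these by section 2. So $V_{p,j}$ and $V_{\bar p,j}$ have dimension $b$ over their respective fields, and all other layers vanish.

Next let $q=q^*$, and let $f(x,y)=\sum c_{rs}x_r\bar y_s$ be a non-degenerate form on $L^b$ satisfying (4). Put $R=A/(\pi^j)$ and $E=R^b$. The only layer of $E$ that can be nonzero is $V_{\pi,j}=E/\pi E=L^b$.

Lift the $c_{rs}$ to arbitrary elements $\tilde c_{rs}$ of $R$. Multiplication by $\pi^{j-1}$ embeds $L$ in $R$, so there is a $K$-linear form $\lambda$ on $R$ with $\lambda(\pi^{j-1}a)=l(a)$. Define

$$B(x,y)=\lambda\Bigl(\sum\tilde c_{rs}x_r\bar y_s\Bigr),\qquad (x,y)=\tfrac12\bigl(B(x,y)-B(y,x)\bigr).$$

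The form $(x,y)$ is alternating and preserved by $X$. Evaluating $f$ on classes modulo $\pi$, we get from (2) and (4)

$$(\pi^{j-1}x,y)=\tfrac12\Bigl(l\bigl(f(x,y)\bigr)-\delta^{j-1}l\bigl(f(y,x)\bigr)\Bigr)=l\bigl(f(x,y)\bigr).\tag{5}$$

The radical of $(x,y)$ is a submodule. If it were nonzero, it would contain a nonzero element killed by $\pi$, that is, an element $\pi^{j-1}x$ with $x\notin\pi E$. For such an $x$ the values $f(x,y)$ fill $L$, so (5) would give $l=0$. Hence $E$ is a symplectic module, and (5) and (3) show that $f_{q,j}=f$.

## 5. The conjugacy classes of the symplectic group.

Section 2 attaches invariants to each class, and section 3 shows that they determine it. Section 4 shows that they can be prescribed freely, and I) gives the dimension. Identifying symmetric bilinear forms with quadratic forms, we have obtained Springer's theorem [6, §9]. In it, $p$ and $q$ denote monic irreducible polynomials different from $X$.

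> *Let $K$ be a field of characteristic different from 2. The conjugacy classes of $\mathrm{Sp}_n(K)$ correspond bijectively to the systems consisting of the following data, for all $j\geq1$:*
>
> *(a) for each unordered pair $\{p,p^*\}$ with $p\ne p^*$, an integer $a_{p,j}\ge0$;*
>
> *(b) for each $q=q^*$ of degree at least 2, an integer $b_{q,j}\ge0$ and an equivalence class of non-degenerate Hermitian forms of dimension $b_{q,j}$ over $K[X]/(q)$;*
>
> *(c) for $q=X+1$ and for $q=X-1$, an integer $b_{q,j}\ge0$, which is even if $j$ is odd, and, if $j$ is even, an equivalence class of non-degenerate quadratic forms of dimension $b_{q,j}$ over $K$;*
>
> *subject to the condition*
>
> $$2\sum_{\{p,p^*\}}\deg p\sum_j j\,a_{p,j}+\sum_{q=q^*}\deg q\sum_j j\,b_{q,j}=n.$$

We add two remarks relating this to the formulation in [6].

1) By section 1, the numbers $a_{p,j}$ and $b_{q,j}$ are the multiplicities of the elementary divisors $p^j$ and $q^j$. Springer also lists the exponents in the minimal polynomial. These are the largest $j$ with nonzero multiplicity.

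2) Our forms are Springer's up to normalization. On a primary component with minimal polynomial $q^m$ he writes $(ax,y)=\mu(aF(x,y))$, where $\mu$ is a fixed linear form on $A/(\pi^m)$ that is nonzero on the ideal $(\pi^{m-1})$. For $x,y\in E[\pi^j]$ one has $F(x,y)=\pi^{m-j}c$, and the value of his form is $c$ modulo $\pi$. Define $\gamma\in L^\times$ by $\mu(\pi^{m-1}a)=l(\gamma a)$. Then (3) gives $f_{q,j}(x,y)=\gamma c$, and $\gamma$ depends only on the choice of $\mu$ and $l$.

## 6. The centralizer of a symplectic transformation.

The case $E'=E$ of section 3, together with III), gives one more result.

> *The centralizer of an element of $\mathrm{Sp}_n(K)$, acting on the layers, maps onto the product of the groups $\mathrm{GL}_{a_{p,j}}(K[X]/(p))$, one for each pair $\{p,p^*\}$ and each $j$, and the isometry groups of the forms $f_{q,j}$. The kernel consists of unipotent transformations.*

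A finer description of the kernel, which the classification does not require, is given in [6, §§2 and 10].
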